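\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Example}[thm]{Example}
\newtheorem{Number}[thm]{\!\!}
\newenvironment{example}{\begin{Example}\rm}{\end{Example}}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}
\newcommand{\Punkt}{\nopagebreak\hspace*{\fill}$\Box$}
\newenvironment{proof}{\noindent{\bf Proof.}}{\Punkt\medskip\par}
\newcommand{\N}{{\mathbb N}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\bO}{{\mathbb O}}
\newcommand{\cg}{{\mathfrak g}}
\newcommand{\one}{{\bf 1}}
\newcommand{\sub}{\subseteq}
\newcommand{\Laur}{\F_p(\!(X)\!)}
\begin{document}
\begin{center}
{\Large\bf Contractible Lie Groups and the Koenigs Limit}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
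\end{center}

\begin{abstract}
\noindent
Gl\"ockner proved that a Lie group over a local field of positive
characteristic is nilpotent and of finite exponent if it has a
contractive automorphism. We derive both statements, with the subgroup
series that accompany them, from one construction: rescaled iterates of
the automorphism converge to a homomorphism onto a vector group. The
proof needs neither stable manifolds nor the structure theory of locally
compact contraction groups. It works for $C^1$-Lie groups over any
complete ultrametric field.
\end{abstract}

\noindent
{\footnotesize {\em Classification}: 22E20 (primary), 20E36, 26E30\\
{\em Key words}: contraction group, ultrametric field, nilpotent group,
torsion group, central series, Koenigs function}

\section*{Introduction}

An automorphism $\alpha$ of a topological group $G$ is
\emph{contractive} if all its forward orbits converge to~$1$. We then
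call $(G,\alpha)$ a \emph{contraction group}. Connected locally compact
contraction groups are nilpotent by Siebert~\cite{Sie}, and $p$-adic Lie
contraction groups are nilpotent by Wang~\cite{Wan}. Lie groups in
positive characteristic are covered by the two main results of
Gl\"ockner~\cite{Glo}, his Theorems~A and~B. This article gives an
elementary common proof of the two, in the following stronger forms.

We write $L(G)$ for the tangent space at~$1$, and $C^\omega$ means
analytic. The \emph{characteristic values} of a linear automorphism are
the absolute values of its eigenvalues in an algebraic closure.

\medskip\noindent
{\bf Theorem A.} \emph{Let $\alpha$ be a contractive $C^1$-automorphism
of a $C^1$-Lie group $G$ over a complete ultrametric field $\K$ of
characteristic $p>0$, and let $m$ be the number of characteristic values
of $L(\alpha)$. Then $G$ is nilpotent, hence solvable, and $x^{p^m}=1$
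for all $x\in G$. If $\K$ is a local field, then $G$ has a series}
\[
\one=H_0\triangleleft H_1\triangleleft\cdots\triangleleft H_n=G
\]
\emph{of closed $\alpha$-stable subgroups whose factors are isomorphic,
as contraction groups, to $(\Laur,+)$ with multiplication by~$X$.}

\medskip
Reading off coefficients identifies this last contraction group with the
right shift on $C_p^{(-\N)}\times C_p^{\N_0}$, the form used
in~\cite{Glo}.

\medskip\noindent
{\bf Theorem B.} \emph{Let $k\in\N\cup\{\infty,\omega\}$, and let
$\alpha$ be a contractive $C^k$-automorphism of a $C^k$-Lie group $G$
over a complete ultrametric field. Let $m$ be the number of
characteristic values of $L(\alpha)$. Then $G$ has a central series}
\[
\one=G_0\triangleleft G_1\triangleleft\cdots\triangleleft G_m=G
\]
\emph{of $\alpha$-stable $C^k$-Lie subgroups, so $G$ is nilpotent. Each
$G_j/G_{j-1}$ is isomorphic, as a contraction group, to a vector
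subspace of $L(G)$ with the restriction of~$L(\alpha)$.}

\medskip
In \cite{Glo}, all of Theorem~A is stated for local fields, and
Theorem~B is stated for $k\geq2$, without a description of the factors.
The additions answer Problems~6.4 and~6.6 of that paper (see
Section~\ref{secex}). Its results on Lie algebras and their integration
are not treated here.

Here is the idea. Let $r$ be the largest characteristic value of
$\beta:=L(\alpha)$, and let $q$ be the projection of $L(G)$ onto the
summand belonging to~$r$. In a chart around~$1$, put
\[
\pi(x):=\lim_{n\to\infty}\beta^{-n}q(\alpha^n(x)).
\]
The limit exists because consecutive terms differ by $o(1)$, which
suffices over an ultrametric field. The map $\pi$ is a homomorphism
because the group law is addition to first order. Its derivative is $q$,
so its kernel is a Lie subgroup, and we repeat the construction there.
The factors are vector groups, which explains the torsion in
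characteristic~$p$.

The earlier proofs use much more. In \cite{Glo}, Theorem~A rests on the
decomposition and classification theorems of Gl\"ockner and
Willis~\cite{SIM} and on $p$-adic Lie theory. Theorem~B rests on
ultrametric stable manifolds (see \cite{STA} for the analytic case). Over
local fields, nilpotency also follows from the later theorem that locally
pro-$p$ contraction groups are nilpotent~\cite{GW}, whose key step was
shortened by Beaumont~\cite{Bea}. That route again starts from~\cite{SIM},
and it yields neither the torsion statement nor Lie subgroups. Beyond
elementary calculus and linear algebra, we use only Baire's theorem and
the inverse function theorem.

Several ingredients are borrowed. The limit is a variant of the
linearizing function of Koenigs~\cite{Koe}; for one ultrametric variable,
see Lubin~\cite{Lub}. Filtering $G$ by the speed of contraction and
estimating commutators along orbits is Gl\"ockner's idea
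\cite[\S4]{Glo}, and our $G_j$ are the subgroups that he obtains as
stable manifolds. Lemma~\ref{adapt} is known (see \cite[\S2]{FIN}). The
Baire argument in Section~\ref{seclim} follows Siebert
\cite[Lemma~1]{Si2}, and Lemma~\ref{shift} is a special case of an
observation of Caprace and De~Medts \cite[\S4]{CD}. We include the short
proofs. Our contribution is to use the limit as a \emph{homomorphism},
which exhibits each $G_j$ as a kernel.

\section{Conventions and basic facts}

\begin{numba}
{\bf Fields and norms.} Throughout, $\K$ is a field which is complete for
a non-trivial ultrametric absolute value, and
$\bO:=\{t\in\K\colon|t|\leq1\}$. It is \emph{local} if it is locally
compact. Tangent spaces and the domains and ranges of our maps have
finite dimension. A \emph{weighted norm} has the form
$\|x\|=\max_i w_i|x_i|$ in some basis, with real $w_i>0$. We put
$B_s:=\{x\colon\|x\|\leq s\}$. A set $Y$ is \emph{$\alpha$-stable} if
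$\alpha(Y)=Y$.

The absolute value extends uniquely to an algebraic closure, so the roots
of an irreducible polynomial all have the same absolute value. Given a
linear automorphism $\beta$ of $E$, let $E_r$ be the sum of those primary
components of $\beta$ for which this value is~$r$. Then
$E=\bigoplus_rE_r$.
\end{numba}

\begin{la}\label{adapt}
There is a weighted norm on $E$ such that
$\|\sum_rv_r\|=\max_r\|v_r\|$ and $\|\beta v_r\|=r\|v_r\|$ for all
$v_r\in E_r$.
\end{la}
\begin{proof}
By the rational canonical form, we may assume that $\beta$ is
multiplication by $T$ on $\K[T]/(f)$, where
$f=T^d+a_1T^{d-1}+\cdots+a_d$ is a power of an irreducible polynomial.
If its roots have absolute value $r$, then $|a_i|\leq r^i$ and
$|a_d|=r^d$. Give $T^i$ the weight $r^i$ for $0\leq i<d$. Then
$T^d=-(a_1T^{d-1}+\cdots+a_d)$ has norm at most $r^d$, and
$T^{-1}=-a_d^{-1}(T^{d-1}+\cdots+a_{d-1})$ has norm at most $r^{-1}$. So
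$\beta$ and $\beta^{-1}$ have operator norms at most $r$ and $r^{-1}$.
\end{proof}

\begin{numba}
{\bf Calculus.} As in \cite{Glo}, we use the $C^k$-maps of~\cite{BGN}.
Thus $C^0$ means continuous. For $k\in\N$, a continuous map $f$ on an
open set $U\sub\K^d$ is $C^k$ if
\[
f(x+ty)-f(x)=t\,f^{[1]}(x,y,t)
\]
for a $C^{k-1}$-map $f^{[1]}$ on $\{(x,y,t)\colon x,\,x+ty\in U\}$. This
is a local property, preserved by composition, and
$f'(x)y=f^{[1]}(x,y,0)$. A map is $C^\infty$ if it is $C^k$ for all
$k\in\N$. Analytic maps are $C^\infty$.

Let $f$ be $C^k$ near $0$, with $k\in\N$. Changing one coordinate at a
time gives
\begin{equation}\label{had}
f(x+h)-f(x)=\sum_{i=1}^dh_i\,a_i(x,h),
\end{equation}
where $a_i(x,h):=f^{[1]}(x+h_1e_1+\cdots+h_{i-1}e_{i-1},e_i,h_i)$. The
$a_i$ are $C^{k-1}$ near $(0,0)$, and $a_i(0,0)=f'(0)e_i$. In particular,
\begin{equation}\label{strict}
f(x+h)-f(x)=f'(0)h+o(\|h\|)\qquad\mbox{as $(x,h)\to(0,0)$.}
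\end{equation}
\end{numba}

\begin{numba}\label{lie}
{\bf Lie groups.} Let $k\in\N\cup\{\infty,\omega\}$. A
\emph{$C^k$-Lie subgroup} is a subgroup which is an embedded
$C^k$-submanifold, and a \emph{$C^k$-automorphism} is required to have a
$C^k$ inverse. By the inverse function theorem, a $C^k$-map whose
derivative at a point is onto is a linear projection in suitable
$C^k$-charts (see \cite[\S5 and Appendix~C]{IM2}, and
\cite[Part~II, Chapter~III]{Ser} for $k=\omega$). Hence a
$C^k$-homomorphism $\pi$ with $L(\pi)$ onto is an open map, and
$\ker\pi$ is a $C^k$-Lie subgroup with tangent space $\ker L(\pi)$.

We identify an identity neighbourhood of $G$ with a $0$-neighbourhood of
$L(G)$, by a chart which sends $1$ to $0$ and has the identity as its
tangent map there. For a sequence $x_n\to1$, the statements $x_n=O(r^n)$
and $x_n=o(r^n)$ refer to $\|x_n\|$ for large~$n$. By (\ref{strict}), they
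do not depend on the chart or the norm. If the $x_n$ lie in a Lie
subgroup, they may be read in that subgroup or in~$G$.
\end{numba}

\section{Norms for {\boldmath$C^k$}-maps}\label{secnorm}

To show that our limit is $C^k$, we need a norm which behaves well under
composition. For analytic maps the Gauss norm does this, and for finite
$k$ there is a direct substitute.

A \emph{polydisc} is a set $P=\{x\in\K^d\colon|x_i|\leq\rho_i\}$ together
with its radii $\rho_i>0$. For $s>0$, let $sP$ be the polydisc with radii
$s\rho_i$. Put $P':=P\times P\times\bO$, with coordinates $(x,y,t)$. For
a $C^k$-function $f\colon P\to\K$ with $k\in\N_0$, define
$\|f\|_{k,P}\in[0,\infty]$ by
\[
\|f\|_{0,P}:=\sup_P|f|,\qquad
\|f\|_{k,P}:=\max\big\{\|f\|_{k-1,P},\,\|f^{[1]}\|_{k-1,P'}\big\}.
\]
Put $\|f\|_{\omega,P}:=\max_\nu|c_\nu|\rho^\nu$ if
$f=\sum_\nu c_\nu x^\nu$ on $P$ with $|c_\nu|\rho^\nu\to0$, and
$\|f\|_{\omega,P}:=\infty$ otherwise. In all cases
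$\sup_P|f|\leq\|f\|_{k,P}$.

\begin{la}\label{norms}
Let $k\in\N_0\cup\{\omega\}$.
\begin{itemize}
\item[\rm(a)] The $C^k$-functions of finite norm on $P$ form an
ultrametric Banach space, in which $\|x_i\|_{k,P}\leq\rho_i$ and
$\|fg\|_{k,P}\leq\|f\|_{k,P}\|g\|_{k,P}$.
\item[\rm(b)] Let $Q\sub\K^e$ have radii $\sigma_j$, and let
$f=(f_1,\ldots,f_e)$ satisfy $\|f_j\|_{k,P}\leq\sigma_j$. Then
$\|g\circ f\|_{k,P}\leq\|g\|_{k,Q}$ for each $C^k$-function $g$ on~$Q$.
\item[\rm(c)] If $k\neq0$ and $f$ is $C^k$ near $0$ with $f(0)=0$ and
$f'(0)=0$, then $\|f\|_{k,sP}=o(s)$ as $s\to0$.
\end{itemize}
\end{la}
\begin{proof}
For $k=\omega$, (a) and (b) are the usual properties of the Gauss norm,
and the norm in (c) is $O(s^2)$ because only terms of degree $\geq2$
occur. For finite $k$ we use induction, the case $k=0$ being clear.

(a) and (b). Write $\tilde f(x,y,t):=f(x)$. By induction,
$\|\tilde f\|_{k-1,P'}\leq\|f\|_{k-1,P}$. The asserted inequalities now
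follow from those for $k-1$ and the identities
\[
x_i^{[1]}=y_i,\qquad
(fg)^{[1]}=f^{[1]}\tilde g+\tilde fg^{[1]}+tf^{[1]}g^{[1]},\qquad
(g\circ f)^{[1]}=g^{[1]}\circ(\tilde f,f^{[1]},t).
\]
If $(f_n)$ is a Cauchy sequence, then by induction $f_n$ and $f_n^{[1]}$
converge to $C^{k-1}$-functions $f$ on $P$ and $h$ on $P'$, and
$f(x+ty)-f(x)=th(x,y,t)$ on~$P'$. The difference quotient of $f$ is
$C^{k-1}$ where $t\neq0$. Near a point $(x_0,y_0,0)$ it is extended by the
$C^{k-1}$-function $c^{-1}h(x,cy,t/c)$, where $c\in\K^\times$ is chosen
with $cy_0\in P$. So $f$ is $C^k$ and $f^{[1]}|_{P'}=h$, which proves
completeness.

(c) By (\ref{had}), we have $f^{[1]}(x,y,t)=\sum_iy_i\,a_i(x,ty)$ on
$(sP)'$ for small $s$. Also $f(x)=f^{[1]}(0,x,1)$. Hence (a) and (b) give
\[
\|f\|_{k,sP}=\|f^{[1]}\|_{k-1,(sP)'}
\leq s\,\max_i\rho_i\|a_i\|_{k-1,\,s(P\times P)}.
\]
Since $a_i(0)=0$, the last maximum tends to $0$ with~$s$. For $k=1$ this
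is continuity. For $k\geq2$, the linear function $a_i'(0)$ has norm $O(s)$
by (a), and $a_i-a_i'(0)$ has norm $o(s)$ by induction.
\end{proof}

\begin{numba}\label{vector}
Let $k\in\N\cup\{\omega\}$, and let $E$ and $F$ carry weighted norms. The
ball $B_s\sub E$ is a polydisc with radii $s/w_i$, where the $w_i$ are the
weights of~$E$. For a $C^k$-map $f\colon B_s\to F$ put
$\|f\|_{k,s}:=\max_jw'_j\|f_j\|_{k,B_s}$, where the $w'_j$ are the weights
of~$F$. Applied to components, Lemma~\ref{norms} gives three rules.
\begin{itemize}
\item[(N1)] The maps of finite norm form an ultrametric Banach space. If
$\Lambda$ is linear and $\|\Lambda v\|\leq C\|v\|$ for all $v$, then
$\|\Lambda\|_{k,s}\leq Cs$ and $\|\Lambda\circ f\|_{k,s}\leq C\|f\|_{k,s}$.
\item[(N2)] If $\|f\|_{k,s}\leq t$, then $f(B_s)\sub B_t$ and
$\|g\circ f\|_{k,s}\leq\|g\|_{k,t}$.
\item[(N3)] If $g(0)=0$ and $g'(0)=0$, then $\|g\|_{k,s}=o(s)$ as $s\to0$.
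\end{itemize}
By the definition of the norm, $f(x)$ and $f'(0)$ depend continuously
on~$f$.
\end{numba}

\section{A homomorphism onto a vector group}\label{seclim}

Let $G$ and $\alpha$ be as in Theorem~B, and put $\cg:=L(G)$ and
$\beta:=L(\alpha)$. If $\cg=\{0\}$, then $G$ is discrete. Every orbit then
reaches $1$, so $G=\one$. Assume now that $\cg\neq\{0\}$. Let $r$ be the
largest characteristic value of $\beta$, and let $q\colon\cg\to\cg_r$ be
the projection along the other summands. It commutes with $\beta$, and
the norm from Lemma~\ref{adapt} satisfies
\begin{equation}\label{lin}
\|\beta v\|\leq r\|v\|,\qquad\|qv\|\leq\|v\|,\qquad
\|\beta^nqv\|=r^n\|qv\|\quad(n\in{\mathbb Z}).
\end{equation}

\begin{prop}\label{key}
We have $r<1$, and $\alpha^n(x)=O(r^n)$ for each $x\in G$. The limit
\[
\pi(x):=\lim_{n\to\infty}\beta^{-n}q(\alpha^n(x))
\]
exists and defines a surjective $C^k$-homomorphism
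$\pi\colon G\to(\cg_r,+)$ with $L(\pi)=q$ and
$\pi\circ\alpha=\beta\circ\pi$. If $\alpha^n(x)=o(r^n)$, then $\pi(x)=0$.
\end{prop}
\begin{proof}
The formula for $\pi$ does not involve $k$, so the case $k=\infty$ follows
from the cases $k\in\N$. Let $k\neq\infty$, and put $g:=\alpha-\beta$
near~$0$. By (N3), there is $s>0$ such that
\begin{equation}\label{small}
\|g\|_{k,t}<rt\qquad\mbox{for $0<t\leq s$.}
\end{equation}
In particular, $\|g(x)\|<r\|x\|$ for $0\neq x\in B_s$.

\smallskip
\emph{Step 1: $r<1$.} Choose a closed identity neighbourhood $U$ with
$UU^{-1}\sub B_s$. The set $A:=\bigcap_{n\geq0}\alpha^{-n}(U)$ is closed,
and $G=\bigcup_{n\geq0}\alpha^{-n}(A)$. By Baire's theorem $A$ has an
interior point. So $AA^{-1}$ is an identity neighbourhood, and its points
have their forward orbits in~$B_s$. Pick $x\neq0$ in $\cg_r\cap AA^{-1}$.
If $0\neq y\in B_s$ and $\|qy\|=\|y\|$, then (\ref{lin}) and the
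ultrametric inequality give $\|q\alpha(y)\|=\|\alpha(y)\|=r\|y\|$. By
induction, $\|\alpha^n(x)\|=r^n\|x\|$ for all $n\geq0$. This tends to $0$,
so $r<1$.

\smallskip
\emph{Step 2: convergence on $B_s$.} By (\ref{small}) and (N1), we have
$\|\alpha\|_{k,t}\leq rt$ for $t\leq s$. Hence (N2) and induction give
\begin{equation}\label{iter}
\|\alpha^n\|_{k,s}\leq r^ns.
\end{equation}
The maps $\pi_n:=\beta^{-n}q\circ\alpha^n$ on $B_s$ satisfy
$\pi_{n+1}-\pi_n=\beta^{-n-1}q\circ g\circ\alpha^n$. Therefore
\[
\|\pi_{n+1}-\pi_n\|_{k,s}\leq r^{-n-1}\|g\|_{k,r^ns}\to0,
\]
by (N1)--(N3). As the norm is ultrametric and complete, $(\pi_n)$
converges to a $C^k$-map $\pi\colon B_s\to\cg_r$. Since $\pi_n'(0)=q$ for
all $n$, we have $\pi'(0)=q$.

\smallskip
\emph{Step 3: the homomorphism.} Every orbit enters $B_s$. So
$\alpha^n(x)=O(r^n)$ for all $x\in G$ by (\ref{iter}), the limit $\pi(x)$
exists on all of $G$, and $\pi\circ\alpha=\beta\circ\pi$. The derivative
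of the group multiplication at $(0,0)$ is addition. Thus
\[
\alpha^n(xy)=\alpha^n(x)\alpha^n(y)=\alpha^n(x)+\alpha^n(y)+o(r^n).
\]
The map $\beta^{-n}q$ has operator norm at most $r^{-n}$. Applying it and
passing to the limit, we get $\pi(xy)=\pi(x)+\pi(y)$. The same bound
proves the last assertion. Being $C^k$ near $1$, the homomorphism $\pi$ is
$C^k$ everywhere. Its image is $\beta$-stable and, by {\bf\ref{lie}}, a
neighbourhood of~$0$. Since $\beta^nv\to0$ for each $v\in\cg_r$, the image
is all of~$\cg_r$.
\end{proof}

\section{Proofs of Theorems A and B}

{\bf Proof of Theorem B.} Let $r_1<\cdots<r_m$ be the characteristic
values of~$\beta$. Starting from $G_m:=G$, we construct $\alpha$-stable
$C^k$-Lie subgroups $G_j$ with
$L(G_j)=\cg_{r_1}\oplus\cdots\oplus\cg_{r_j}$. Given $G_j$ with $j\geq1$,
Proposition~\ref{key} applied to $(G_j,\alpha|_{G_j})$ provides a
surjective homomorphism
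\[
\phi_j\colon G_j\to\cg_{r_j}\qquad\mbox{with}\qquad
\phi_j\circ\alpha=\beta\circ\phi_j.
\]
By {\bf\ref{lie}}, $\phi_j$ is open and $G_{j-1}:=\ker\phi_j$ is a subgroup
of the required kind. Thus $G_j/G_{j-1}\cong\cg_{r_j}$ as contraction
groups. Finally $L(G_0)=\{0\}$, so $G_0=\one$.

It remains to show that the series is central. The commutator map
$c(x,y):=xyx^{-1}y^{-1}$ satisfies $c(x,0)=c(0,y)=0$ in our chart, so
$c'(0,0)=0$. By (\ref{strict}),
\[
c(x,y)=c(x,y)-c(x,0)=o(\|y\|)\qquad\mbox{as $(x,y)\to(0,0)$.}
\]
Let $x\in G$, $y\in G_j$ and $z:=c(x,y)$. We have $\alpha^n(x)\to1$, and
$\alpha^n(y)=O(r_j^n)$ by Proposition~\ref{key}. Hence
\[
\alpha^n(z)=c(\alpha^n(x),\alpha^n(y))=o(r_j^n).
\]
If $z\in G_i$ with $i\geq j$, then $\phi_i(z)=0$ because $r_i\geq r_j$, and
so $z\in G_{i-1}$. Descending from $i=m$, we obtain $z\in G_{j-1}$. Thus
$[G,G_j]\sub G_{j-1}$ for $1\leq j\leq m$.\Punkt

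\medskip
For Theorem~A we only have to subdivide the factors.

\begin{la}\label{shift}
Let $\K$ be a local field of characteristic $p$, and let $\beta$ be a
linear automorphism of $V$ with $\|\beta v\|=r\|v\|$ for a weighted norm
and some $r<1$. Then $(V,\beta)$ is isomorphic, as a contraction group, to
$\Laur^\ell$ with multiplication by $X$, for some $\ell\in\N_0$.
\end{la}
\begin{proof}
Let $B$ be the unit ball. The compact open subgroups $\beta^NB=B_{r^N}$,
for $N\in{\mathbb Z}$, cover $V$ and form a basis of $0$-neighbourhoods.
Choose $b_1,\ldots,b_\ell\in B$ representing a basis of the finite
$\F_p$-vector space $B/\beta B$. Then the $\beta^nb_i$ represent a basis of
$\beta^nB/\beta^{n+1}B$. By successive approximation, each
$v\in\beta^NB$ has a unique expansion
\[
v=\sum_{n\geq N}\sum_{i=1}^\ell c_{i,n}\,\beta^nb_i,\qquad c_{i,n}\in\F_p,
\]
and each such series converges in $\beta^NB$. So
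$v\mapsto(\sum_nc_{i,n}X^n)_i$ is a group isomorphism $V\to\Laur^\ell$
which turns $\beta$ into multiplication by~$X$. It is a homeomorphism, as
it maps $\beta^NB$ onto $(X^N\F_p[[X]])^\ell$.
\end{proof}

\noindent
{\bf Proof of Theorem A.} Apply Theorem~B with $k=1$. Then $G$ is
nilpotent. Each factor is a vector space in characteristic $p$, so
$x\in G_j$ implies $x^p\in G_{j-1}$. Hence $x^{p^m}=1$ for all $x\in G$.

If $\K$ is local, identify $\cg_{r_j}$ with $\Laur^{\ell_j}$ by
Lemma~\ref{shift}. Between $G_{j-1}$ and $G_j$, insert the preimages under
$\phi_j$ of $\Laur^i\times\{0\}$ for $0<i<\ell_j$. They are closed and
$\alpha$-stable, and they are normal because $G_j/G_{j-1}$ is central in
$G/G_{j-1}$. Since $\phi_j$ is continuous, open and onto, every factor of
the refined series is isomorphic to $\Laur$ with multiplication
by~$X$.\Punkt

\medskip
This series cannot be refined by further closed $\alpha$-stable subgroups,
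since a closed $X$-stable subgroup of $\Laur$ is a vector subspace over
$\Laur$.

\section{Examples and two problems of Gl\"ockner}\label{secex}

Problem~6.6 of \cite{Glo} asks whether Lie contraction groups in positive
characteristic are torsion groups when $\K$ is not locally compact.
Theorem~A shows that they are. The bounds $p^m$ for the exponent and $m$
for the nilpotency class are both attained.

\begin{example}
Let $\K$ have characteristic $p$, and let $\theta\in\K$ with
$0<|\theta|<1$. The additive group of Witt vectors of length $m$ over $\K$
has exponent $p^m$ and the contractive automorphism
$(x_i)_{0\leq i<m}\mapsto(\theta^{p^i}x_i)_{0\leq i<m}$. The group of upper
unitriangular matrices of size $m+1$ has class $m$ and the contractive
automorphism $(x_{ij})\mapsto(\theta^{j-i}x_{ij})$. In both cases there are
exactly $m$ characteristic values.
\end{example}

Problem~6.4 of \cite{Glo} asks for a classification of the \emph{simple}
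Lie contraction groups of class $C^k$. These are the pairs $(G,\alpha)$ as
in Theorem~B such that $G\neq\one$ and the only normal $\alpha$-stable
$C^k$-Lie subgroups are $\one$ and~$G$.

\begin{cor}
Up to $C^k$-isomorphism, the simple Lie contraction groups of class $C^k$
over $\K$ are the additive groups $\K[T]/(f)$ with multiplication by $T$,
where $f$ is monic and irreducible with $0<|f(0)|<1$. Different $f$ give
non-isomorphic contraction groups of class~$C^k$.
\end{cor}
\begin{proof}
If $(G,\alpha)$ is simple, then the map $\pi$ of Proposition~\ref{key} has
trivial kernel, so it is a $C^k$-isomorphism onto $\cg_r$ by
{\bf\ref{lie}}. By simplicity, $\cg_r$ has no proper non-zero
$\beta$-stable vector subspace. Hence it is $\K[T]/(f)$ with $f$
irreducible, and $|f(0)|=r^{\deg f}<1$.

Conversely, for $f$ as stated, multiplication by $T$ is contractive by
Lemma~\ref{adapt}. If $H\neq\{0\}$ is a stable Lie subgroup, then $L(H)$ is
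a non-zero stable subspace, hence the whole space. So $H$ is open, and
being stable it is the whole group. Finally, $f$ is determined as the
characteristic polynomial of $L(\alpha)$.
\end{proof}

\end{document}
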